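\documentclass[10pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\qc}{quasiconformal}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\left| #1 \right|}

\title{Bounded Siegel disks of entire functions\\ with arbitrary rotation number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every irrational number is the rotation number of a bounded Siegel disk of a transcendental entire function. For every non-Brjuno number the disk can be bounded by a $C^\infty$ Jordan curve, and the function can be chosen without critical points. By surgery we deduce that every irrational number is also the rotation number of a Herman ring of a transcendental self-map of the punctured plane.
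\end{abstract}

\maketitle

\tableofcontents

This article gives a positive answer to Question~12.6 of Geyer's paper \cite{G4}. We use the surgery developed there to enlarge the domain of a map with a Siegel disk, and add an operation that shrinks the Siegel disk while the rotation number stays fixed. All the surgery that we need is proved below.

\section{Introduction}

A basic question about an entire function $f$ with an indifferent fixed point is whether it is conjugate to a rotation nearby. Let $\alpha\in(0,1)$ be irrational, and assume that $f$ is non-linear, $f(0)=0$ and $f'(0)=e^{2\pi i\alpha}$. If $f$ is linearizable at $0$, then the Fatou component containing $0$ is a \emph{Siegel disk} with \emph{rotation number} $\alpha$. Linearization is always possible when $\alpha$ is a \emph{Brjuno number} \cite{Br}, that is, when the denominators $q_j$ of its convergents satisfy
$$\sum_j\frac{\log q_{j+1}}{q_j}<\infty.$$
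This condition is necessary for quadratic polynomials by Yoccoz \cite{Y}, for all polynomials by Dudko, Luo and Zhang \cite{DLZ}, and for rational maps and meromorphic functions with finitely many singular values by Geyer \cite{G3}.

For general entire functions the question goes back to Herman and Yoccoz, see \cite[Problem~2.83(a)]{HL}. Geyer \cite[Theorem~1.1]{G4} showed that every irrational number is the rotation number of an \emph{unbounded} Siegel disk of an entire function. His construction depends on the disk leaving every bounded set, and he asked whether every irrational number also occurs for a \emph{bounded} Siegel disk \cite[Question~12.6]{G4}. Relatively compact Siegel disks with smooth boundary were constructed by P\'erez-Marco \cite{PM} for locally defined maps, by Avila, Buff and Ch\'eritat \cite{ABC1} for quadratic polynomials, and in \cite{G2,ABC2} for other families, including transcendental ones. In those constructions the rotation number is the parameter that gets adjusted, so it is not given in advance.

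We prove two theorems. The first one answers Geyer's question.

\begin{thm}[Bounded Siegel disks]
\label{thm:main}
For every irrational $\alpha$ there is a transcendental entire function having a bounded invariant Siegel disk with rotation number $\alpha$.

If $\alpha$ is not a Brjuno number, then the function can be chosen without critical points and so that the boundary of the disk is a $C^\infty$ Jordan curve.
\end{thm}

For non-Brjuno $\alpha$ we derive it from Theorem~\ref{thm:approximation}, which says that the Siegel disk can be made $C^\infty$-close to any given Jordan domain with analytic boundary. The precise form of that statement characterizes the non-Brjuno numbers (Remark~\ref{rem:sharp}).

\begin{remark}
The second part of Theorem~\ref{thm:main} cannot hold for all $\alpha$. If $\alpha$ is Diophantine, then a Jordan curve in $\C$ bounding the Siegel disk contains a critical point \cite{Gh}. Nor can one add a growth bound independent of $\alpha$, since any such bound excludes a residual set of rotation numbers \cite[Theorem~1.2(i)]{G4}.
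\end{remark}

The second theorem concerns Herman rings. For rational maps their rotation numbers are Brjuno numbers \cite{HR}, and every Brjuno number occurs in the complex Arnold family on $\C^*=\C\setminus\{0\}$, see \cite{G1}. For general self-maps of $\C^*$ there is no restriction.

\begin{thm}[Herman rings]
\label{thm:herman}
For every irrational $\alpha$ there is a holomorphic map $g:\C^*\to\C^*$, with essential singularities at $0$ and $\infty$, having an invariant Herman ring with rotation number $\alpha$.

If $\alpha$ is not a Brjuno number, then $g$ can be chosen without critical points and so that the ring is bounded by two quasicircles in $\C^*$.
\end{thm}

Both proofs rest on Proposition~\ref{prp:nonround}. For non-Brjuno $\alpha$ it provides arbitrarily small perturbations of the rotation, with the same multiplier, that have a rotation domain of conformal radius $1$ and of arbitrarily large diameter. We obtain them from quadratic polynomials with attracting multipliers $e^{2\pi i\alpha-1/q_j^2}$, by a surgery whose dilatation is at most $4$ for every $j$. Inserting these perturbations into a Siegel disk lowers its conformal radius by a prescribed amount and keeps the disk long enough for Geyer's surgery to apply. The long parts disappear in the limit, as in the scheme of \cite{ABC1}.

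\section{Prerequisites}

Here we fix notation and state the known results on which the construction depends. We write $\D_r=\{\abs{z}<r\}$ and $\D=\D_1$, and denote by $[\zeta^N]h$ the $N$-th Taylor coefficient of $h$ at $0$.

\subsection{Rotation numbers}

Throughout, $\alpha$ is irrational, $\lambda=e^{2\pi i\alpha}$ and $R(\zeta)=\lambda\zeta$. A holomorphic germ at $0$ that commutes with $R$ is linear. The convergents $p_j/q_j$ of $\alpha$ satisfy $\abs{\alpha-p_j/q_j}<1/q_j^2$, and for $0<n<q_j$ the distance from $n\alpha$ to $\mathbb Z$ exceeds $1/(2q_j)$. Hence
\begin{equation}
\label{eqn:separation}
\abs{\lambda^n-1}\geq 2/q_j\qquad\text{for }0<n<q_j,
\end{equation}
\begin{equation}
\label{eqn:density}
\text{every point of }\mathbb R/2\pi\mathbb Z\text{ is within }3\pi/q_j\text{ of }\{2\pi n\alpha:0\leq n<q_j\}.
\end{equation}

\begin{thm}[Brjuno condition \cite{Br,Y}]
\label{thm:brjuno}
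If $\alpha$ is a Brjuno number, then there is $c(\alpha)>0$ such that every univalent $f:\D_r\to\C$ with $f(0)=0$ and $f'(0)=\lambda$ is conformally conjugate to a rotation on an invariant domain containing $\D_{c(\alpha)r}$.

If $\alpha$ is not a Brjuno number, then $\lambda z+z^2$ is not linearizable at $0$.
\end{thm}

For attracting quadratic polynomials we use the largest disk on which the inverse of the Koenigs coordinate is defined. It also plays a central role in \cite{Y}.

\begin{lmm}[Koenigs disk {\cite[Lemma~8.5]{M}}]
\label{lmm:koenigs}
Let $Q(z)=\mu z+z^2$ with $0<\abs{\mu}<1$. There is an embedding $\psi:\cD\to\C$, holomorphic in $\D$, such that $\psi(0)=0$, $\psi(1)$ is the critical point $-\mu/2$, and $Q(\psi(\zeta))=\psi(\mu\zeta)$.
\end{lmm}

Points with $\abs{z}\geq2$ escape under $Q$, so $\abs{\psi}<2$.

\subsection{Stopped pullback}

We call a \qc\ homeomorphism of $\C$ \emph{normalized} if it fixes $0$ and $1$. Normalized $K$-\qc\ maps form a compact family. As $K\to1$, they and their inverses tend to the identity locally uniformly. For these facts and the measurable Riemann mapping theorem see \cite{BF}.

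The next lemma is a variant of \cite[Lemma~2.1]{G4}, with the same proof. Note that the image of $\Theta$ need not lie in $U$.

\begin{lmm}[Stopped pullback \cite{G4}]
\label{lmm:pullback}
Let $F:U\to\C$ be a non-constant quasiregular map of a plane domain. Let $\Theta:\D_r\to\C$ be a $K_0$-\qc\ embedding with image $\Omega$, such that
$$F\circ\Theta=\Theta\circ R\quad\text{on }\Theta^{-1}(U).$$
Let $S\subset U\setminus\Omega$ be a Borel set. Assume that $F$ has dilatation at most $K_1$ on $S$ and dilatation $1$ almost everywhere on $U\setminus(\Omega\cup S)$, and that every orbit starting in $S$ leaves $U$ within $T$ steps.

Then there is a normalized $K_0K_1^T$-\qc\ map $\varphi$ such that $\varphi\circ\Theta$ is conformal and $\varphi\circ F\circ\varphi^{-1}$ is holomorphic on $\varphi(U)$.
\end{lmm}

\begin{proof}
We define a conformal structure on $\C$. On $\Omega$ it is the image of the standard structure under $\Theta$, and on $\C\setminus(U\cup\Omega)$ it is standard. If the orbit of $z\in U\setminus\Omega$ first enters $\Omega\cup(\C\setminus U)$ at time $n$, we pull the structure back to $z$ by $F^n$. Such an orbit visits $S$ at most $T$ times before time $n$. All remaining orbits avoid $S$, and on them we take the standard structure. The resulting structure has dilatation at most $K_0K_1^T$ and is $F$-invariant almost everywhere on $U$. Let $\varphi$ be the normalized map that straightens it.
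\end{proof}

\subsection{Admissible triples}

We call a map, defined on a domain containing $0$, \emph{regular} if it is a local homeomorphism and $0$ is its only zero. The intermediate stages of our construction are objects of the following kind.

\begin{defn}[Admissible triple]
An \emph{admissible triple $(f,W,h)$ of radius $r$} consists of a bounded simply connected domain $W\ni0$, a regular holomorphic map $f:W\to\C$, and a univalent map $h:\D_r\to W$ with $h(0)=0$, such that $f\circ h=h\circ R$ and $h(\D_r)$ is not relatively compact in $W$.
\end{defn}

\begin{remark}
\label{rem:triple}
Suppose that in Lemma~\ref{lmm:pullback} the domain $U\ni0$ is bounded and simply connected, $F$ is regular, $\Theta(0)=0$ and $\Omega\not\subset U$. Let $\tilde r$ be the largest radius with $\Theta(\D_{\tilde r})\subset U$. Then $\tilde r<r$ and $\Theta(\partial\D_{\tilde r})$ meets $\partial U$. Hence $(\varphi\circ F\circ\varphi^{-1},\varphi(U),\varphi\circ\Theta)$ is an admissible triple of radius $\tilde r$.
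\end{remark}

\section{Shrinking and extension with fixed rotation number}

We start with a lemma that glues two maps along an invariant curve which leaves the domain of interest. For $g_j=R$ this is the interpolation described in \cite[Section~1.2]{G4}.

\begin{lmm}[Gluing]
\label{lmm:gluing}
Let $U\ni0$ be a bounded domain, let $h$ be univalent on $\D_r$ with $h(0)=0$, and let $0<\rho<r$ satisfy $h(\partial\D_\rho)\not\subset\overline U$. Let $f_j$ be regular holomorphic maps on $U\cup h(\D_r)$, and let $g_j$ be holomorphic on $\D_r$ with $g_j(0)=0$. Assume that $f_j\circ h\to h\circ R$ and $g_j\to R$ locally uniformly on $\D_r$.

Then there are $\delta>0$ and $T\in\mathbb N$ such that for all large $j$ there is a regular quasiregular map $F_j$ on $U\cup h(\D_r)$ with the following properties.
\begin{enumerate}
\item $F_j=h\circ g_j\circ h^{-1}$ on $h(\D_\rho)$, and $F_j=f_j$ outside $h(\D_{\rho+\delta})$.
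\item As $j\to\infty$, the dilatation of $F_j$ tends to $1$ and $F_j-f_j\to0$ uniformly.
\item Every point of $h(\{\rho-\delta\leq\abs{\zeta}\leq\rho+\delta\})$ is mapped outside $\overline U$ by some $F_j^n$ with $0\leq n\leq T$.
\end{enumerate}
\end{lmm}

\begin{proof}
Choose $\delta$ with $0<\rho-2\delta$ and $\rho+3\delta<r$, and an open arc $J\subset\partial\D$, so that $h(Y)\cap\overline U=\emptyset$ for
$$Y=\{\zeta:\rho-2\delta<\abs{\zeta}<\rho+2\delta,\ \zeta/\abs{\zeta}\in J\}.$$
For large $j$ the map $e_j=h^{-1}\circ f_j\circ h$ is defined on $\D_{\rho+3\delta}$, and $e_j\to R$ there. Fix a smooth function $\chi$ equal to $1$ on $\D_\rho$ and to $0$ outside $\D_{\rho+\delta}$, and put $G_j=\chi g_j+(1-\chi)e_j$. Then $G_j(0)=0$ and $G_j\to R$ in $C^1(\cD_{\rho+2\delta})$. So for large $j$ the map $G_j$ is an embedding of this disk, and its dilatation tends to $1$. Define $F_j=h\circ G_j\circ h^{-1}$ on $h(\D_{\rho+2\delta})$ and $F_j=f_j$ elsewhere. This map is regular and satisfies (1) and (2).

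Since $\alpha$ is irrational, there are a compact set $Y'\subset Y$ and an integer $T$ such that every point of $\{\rho-\delta\leq\abs\zeta\leq\rho+\delta\}$ enters $Y'$ within $T$ iterations of $R$. For large $j$ the first $T$ iterates of this point under $G_j$ are uniformly close to those under $R$. This gives (3).
\end{proof}

Next we construct the perturbations of the rotation. For $q=q_j$ large put
$$\mu_j=\lambda e^{-1/q^2},\qquad Q_j(z)=\mu_jz+z^2,$$
and let $\psi_j$ be the corresponding map from Lemma~\ref{lmm:koenigs}. Consider the box
$$X_j=\{e^{-y+ix}:1/q\leq y\leq 3/q,\ \abs{x-2\pi\alpha}\leq10/q\}\subset\D.$$
The multiplier is chosen so that the following estimate holds with no assumption on the partial quotients of $\alpha$.

\begin{lmm}[Uniform bound on the box]
\label{lmm:box}
There is an absolute constant $\delta_0\in(0,1)$ such that $\abs{\psi_j}>\delta_0$ on $X_j$ for all large $j$.
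\end{lmm}

\begin{proof}
We omit the index $j$. Let $B$ be the open disk with center $\mu$ and radius $1/(2q)$. We first show that $\psi$ extends univalently to the simply connected domain $\D\cup B$.

If $0<n<q$, then $\abs{\mu^{-n}-1}\geq\abs{\lambda^{-n}-1}\geq2/q$ by \eqref{eqn:separation}, because $\abs{\mu^{-n}}\geq1$. If $n\geq q$, then $\abs{\mu^{-n}-1}\geq e^{n/q^2}-1\geq1/q$. Therefore
$$\abs{\mu^{-k}-\mu}=\abs{\mu}\,\abs{\mu^{-(k+1)}-1}\geq\frac1{2q}\qquad(k\geq0),$$
and $\D\cup B$ contains none of the points $\mu^{-k}$, $k\geq 0$. Take $n$ with $\mu^n(\D\cup B)\subset\D$. The finite critical values of $Q^n$ are the points $\psi(\mu^m)$, $1\leq m\leq n$. The univalent map $\zeta\mapsto\psi(\mu^n\zeta)$ on $\D\cup B$ omits all of them, so it has a lift under $Q^n$ that fixes $0$. This lift is univalent and agrees with $\psi$ on $\D$.

The extended map $\psi$ vanishes only at $0$. Let $d(\zeta)$ be the distance from $\zeta$ to $\{0\}\cup\partial(\D\cup B)$. The Koebe one-quarter theorem gives $\abs{\psi'(\zeta)/\psi(\zeta)}\leq4/d(\zeta)$.

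Join $\mu$ to a given point of $X$ by moving radially to $\lambda e^{-1/q}$ and then within $X$. This can be done by a path of length at most $13/q$. On the radial part, the point at distance $t$ from $\mu$ satisfies $d\geq\max\{t,1/(2q)-t\}\geq1/(4q)$. On $X$ we have $d\geq 1/(2q)$. Hence $\log\abs\psi$ changes by at most $208$ along the path. Finally, $\psi(\mu)=Q(-\mu/2)=-\mu^2/4$ has modulus greater than $1/8$. So we can take $\delta_0=e^{-208}/8$.
\end{proof}

The following proposition is the heart of the article. It is the only place where the failure of the Brjuno condition enters the construction.

\begin{prp}[Non-round rotation domains]
\label{prp:nonround}
Let $\alpha$ be a non-Brjuno number. There are radii $M_j\to\infty$, holomorphic maps $g_j:\D_{M_j}\to\C$ and univalent maps $u_j:\D\to\D_{M_j}$ such that
\begin{enumerate}
\item $u_j(0)=0$, $u_j'(0)=1$ and $g_j\circ u_j=u_j\circ R$;
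\item $g_j\to R$ locally uniformly on $\C$, and $u_j\to\id$ locally uniformly on $\D$;
\item $\sup_\D\abs{u_j}\to\infty$.
\end{enumerate}
\end{prp}

\begin{proof}
The maps $\psi_j$ are bounded by $2$, and each of their limits $\psi$ satisfies $\psi(\lambda\zeta)=\lambda\psi(\zeta)+\psi(\zeta)^2$. By Theorem~\ref{thm:brjuno} we must have $\psi'(0)=0$. Hence
\begin{equation}
\label{eqn:collapse}
\psi_j'(0)\to0.
\end{equation}

We now turn the attracting point of $Q_j$ into an indifferent one. (A change of multiplier in a collar is also used in \cite[Section~8]{G4}. Here the disk varies with $j$, and we need a bound that is uniform in $j$.) Write $q=q_j$ and $\zeta=e^{-y+ix}$. Define $G_j:\D\to\D$ by $G_j(0)=0$, $x\mapsto x+2\pi\alpha$ and
$$y\mapsto\begin{cases}y+1/q^2,&0<y\leq1/q,\\ (1-1/q)\,y+2/q^2,&1/q\leq y\leq2/q,\\ y,&y\geq2/q.\end{cases}$$
Thus $G_j$ is multiplication by $\mu_j$ near $\partial\D$ and equals $R$ on $\{y\geq2/q\}$. It maps the collar $A_j=\{1/q\leq y\leq2/q\}$ into itself with dilatation $(1-1/q)^{-1}$. By \eqref{eqn:density}, every orbit starting in $A_j$ enters $X_j$ in fewer than $q$ steps.

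Let $F_j=\psi_j\circ G_j\circ\psi_j^{-1}$ on $\psi_j(\D)$ and $F_j=Q_j$ elsewhere. This is a quasiregular map. Put
$$U=\D_{\delta_0},\qquad\Theta_j(\zeta)=\psi_j(e^{-2/q}\zeta)\quad(\zeta\in\D),\qquad S=\psi_j(A_j)\cap U.$$
By Lemma~\ref{lmm:box}, the set $\psi_j(X_j)$ is disjoint from $U$. So every orbit starting in $S$ leaves $U$ within $q$ steps, and also $\Theta_j(\D)\not\subset U$. Lemma~\ref{lmm:pullback} gives a normalized map $\varphi_j$ of dilatation at most
$$(1-1/q)^{-q}\leq4$$
such that $f_j=\varphi_j\circ F_j\circ\varphi_j^{-1}$ is holomorphic on $\varphi_j(U)$ and $v_j=\varphi_j\circ\Theta_j$ is univalent on $\D$.

We have $\abs{F_j}\leq2$ on $U$, and the maps $\varphi_j$ lie in a compact family. Hence there is $\delta_1>0$, independent of $j$, such that $\D_{\delta_1}\subset\varphi_j(U)$, and the $f_j$ are uniformly bounded on $\D_{\delta_1}$. Moreover, $f_j(0)=0$, $f_j'(0)=\lambda$ and $v_j(\D)\not\subset\D_{\delta_1}$. By \eqref{eqn:collapse} and the Schwarz lemma, the distance from $0$ to $\C\setminus\Theta_j(\D)$ tends to $0$. By equicontinuity of the $\varphi_j$, the same holds for $\C\setminus v_j(\D)$. The one-quarter theorem then gives $v_j'(0)\to0$.

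Let $t_j<1$ be the largest radius with $v_j(\D_{t_j})\subset\D_{\delta_1}$. Put $a_j=t_jv_j'(0)$, $M_j=\delta_1/\abs{a_j}$ and
$$g_j(z)=f_j(a_jz)/a_j,\qquad u_j(\zeta)=v_j(t_j\zeta)/a_j.$$
Then (1) holds, and $\sup_\D\abs{u_j}=M_j\to\infty$. Since $f_j(z)=\lambda z+O(z^2)$ uniformly in $j$ and $a_j\to0$, we have $g_j\to R$. The normalized univalent maps $u_j$ form a compact family, and each of their limits commutes with $R$. So $u_j\to\id$.
\end{proof}

We insert these perturbations into an admissible triple. The decrease of the Siegel disk is recorded by a single large Taylor coefficient, because this condition survives further small perturbations.

\begin{prp}[Shrinking]
\label{prp:shrinking}
Let $\alpha$ be a non-Brjuno number and $(f,W,h)$ an admissible triple of radius $r$. Let $L\subset W$ be compact, $0<s<t<r$, $\varepsilon>0$ and $N_0\in\mathbb N$. Then there is an admissible triple $(\tilde f,\tilde W,\tilde h)$ of radius greater than $s$ such that $L\subset\tilde W$,
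$$|\tilde f-f|<\varepsilon\ \text{ on }L,\qquad|\tilde h-h|<\varepsilon\ \text{ on }\cD_s,$$
and $|[\zeta^N]\tilde h|>t^{-N}$ for some $N\geq N_0$.
\end{prp}

\begin{proof}
Choose a simply connected domain $U\Subset W$ containing $L\cup h(\cD_t)$. By admissibility there is $\rho\in(t,r)$ with $h(\partial\D_\rho)\not\subset\overline U$. Fix $t_0\in(s,t)$, and conjugate the maps of Proposition~\ref{prp:nonround} by $z\mapsto t_0z$. We keep the notation $g_j,u_j$, so now $u_j\to\id$ on $\D_{t_0}$. For large $j$ let $s_j<t_0$ be the radius for which $\sup_{\D_{s_j}}\abs{u_j}=\rho$. Then $s_j\to t_0$.

Apply Lemma~\ref{lmm:gluing} to these $g_j$ and to $f_j=f$. The univalent map $\Theta_j=h\circ u_j$ on $\D_{s_j}$ takes values in $h(\D_\rho)$ and satisfies $F_j\circ\Theta_j=\Theta_j\circ R$. Its image is $F_j$-invariant and contains a point $h(\zeta)$ with $\rho-\delta<\abs\zeta<\rho$. By Lemma~\ref{lmm:gluing}\,(3), this image is not contained in $U$.

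Now apply Lemma~\ref{lmm:pullback} with $S=U\cap h(\{\rho\leq\abs\zeta\leq\rho+\delta\})$. As $T$ does not depend on $j$, the resulting maps $\varphi_j$ tend to the identity. By Remark~\ref{rem:triple} we obtain admissible triples
$$(\tilde f_j,\tilde W_j,\tilde h_j)=(\varphi_j\circ F_j\circ\varphi_j^{-1},\ \varphi_j(U),\ \varphi_j\circ\Theta_j)$$
of radii $r_j<s_j$. Locally uniformly, $\tilde f_j\to f$ on $U$ and $\Theta_j,\tilde h_j\to h$ on $\D_{t_0}$. Since $h(\cD_{t_0})\subset U$, we also have $r_j\to t_0$. For large $j$ this gives all assertions except the last one.

There is a point $\zeta_j\in\partial\D_{r_j}$ with $\Theta_j(\zeta_j)\in\partial U$, whereas $h(\zeta_j)$ lies in the compact set $h(\cD_{t_0})\subset U$. Hence there is $c>0$ such that for all large $j$
$$\sum_{N}\abs{[\zeta^N](\tilde h_j-h)}\,t_0^N\geq|\tilde h_j(\zeta_j)-h(\zeta_j)|\geq c.$$
Each term of the sum tends to $0$ as $j\to\infty$. Suppose that for infinitely many $j$ we had $|[\zeta^N]\tilde h_j|\leq t^{-N}$ for all $N\geq N_0$. By dominated convergence the sum would tend to $0$ along these $j$, which is a contradiction.
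\end{proof}

The second operation enlarges the domain $W$. It works for every irrational $\alpha$. The method is Geyer's \cite[Sections~4--6]{G4}: one first grows thin protrusions at the points of a finite orbit segment, and then approximates by entire functions. His inductive step is formulated for configurations with additional marked data. We need it for arbitrary admissible triples, and we obtain the protrusions by lifting a single arc.

\begin{lmm}[Long protrusion]
\label{lmm:protrusion}
Let $(f,W,h)$ be an admissible triple of radius $r$. Let $L\subset W$ be compact, $0<s<r$ and $\varepsilon,M>0$. Then there are a simply connected domain $V\supset L$, a regular holomorphic map $f_*:V\to\C$, and a univalent map $h_*:\D_{r_*}\to V$ with $r_*>s$ and $h_*(0)=0$, such that $f_*\circ h_*=h_*\circ R$,
$$\abs{f_*-f}<\varepsilon\ \text{ on }L,\qquad\abs{h_*-h}<\varepsilon\ \text{ on }\cD_s,\qquad h_*(\D_{r_*})\not\subset\cD_M.$$
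\end{lmm}

\begin{proof}
Let $\Xi:\D\to W$ be a Riemann map fixing $0$, and put $p=\Xi^{-1}\circ h$. By admissibility $\sup\abs p=1$. After a linear change of the variable $\zeta$ we may therefore assume that $s<1<r$, that $b=\max_{\cD}\abs p$ is attained at $\zeta=1$, and that $L\subset\Xi(\D_b)$. By the Schwarz lemma, $\abs p$ has positive radial derivative at every point of $\cD$ where $\abs p=b$. So there is $a_0<b$ such that $L\subset\Xi(\D_{a_0})$ and the radial derivative of $\abs p$ is positive on $\cD\cap\{\abs p\geq a_0\}$.

\smallskip
\emph{Step 1: the arcs.} Choose a smooth embedded arc $\beta_0:[0,1]\to\C$ with $\beta_0(x)=h(e^x)$ for small $x$, with $\beta_0((0,1])\cap\Xi(\cD_b)=\emptyset$, and with $\abs{\beta_0(1)}>M$. For $k\geq1$ let $\beta_k$ be the maximal lift of $\beta_{k-1}$ under $f:W\to\C$ that starts at $h(\lambda^{-k})$. Since $f$ is a local homeomorphism, $\beta_k$ can stop earlier than $\beta_{k-1}$ only by leaving every compact subset of $W$.

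By Sard's theorem there is $a\in(a_0,b)$ that is a regular value of all the functions $\abs{\Xi^{-1}\circ\beta_k}$, $k\geq1$, and differs from all the numbers $\abs{p(\lambda^{-k})}$. Put $U=\Xi(\D_a)$. The orbit $(\lambda^{-k})$ is dense in $\partial\D$ and $h(1)\notin\overline U$. So there is a least $T\geq0$ with $h(\lambda^{-T-1})\notin\overline U$. Then $\beta_k(0)\in U$ for $1\leq k\leq T$.

We define numbers $1=\tau_0\geq\tau_1\geq\dots\geq\tau_T>0$ and increasing diffeomorphisms $\sigma_k:[0,1]\to[0,\tau_k]$, starting with $\sigma_0=\id$.
\begin{itemize}
\item If $\beta_k$ does not meet $\partial U$ before time $\tau_{k-1}$, then it is defined on $[0,\tau_{k-1}]$. We put $\tau_k=\tau_{k-1}$ and $\sigma_k=\sigma_{k-1}$.
\item Otherwise let $t_k<\tau_{k-1}$ be the first time at which $\beta_k$ meets $\partial U$. The crossing is transverse, so there is $\tau_k\in(t_k,\tau_{k-1})$ with $\beta_k((t_k,\tau_k])\subset\Xi(\D_b)\setminus\overline U$. We choose $\sigma_k$ equal to $\sigma_{k-1}$ on a neighborhood of $[0,\sigma_{k-1}^{-1}(t_k)]$.
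\end{itemize}
Put $\gamma_k=\beta_k\circ\sigma_k$. Every $\sigma_k$ is the identity near $0$. For $k\geq1$ we have $\sigma_k=\sigma_{k-1}$ near every $x$ with $\gamma_k(x)\in\overline U$. Also, $\gamma_k$ meets $\partial U$ at most once, and then transversally and in the outward direction.

Since $f^k\circ\beta_k=\beta_0$ and $h(\cD)$ is invariant, each $\gamma_k$ is an embedded arc that meets $h(\cD)$ only at its initial point. The arcs $\gamma_0,\dots,\gamma_T$ are pairwise disjoint. Indeed, suppose that $\gamma_i$ meets $\gamma_k$ with $i<k$. Applying $f^i$, we find that $\beta_0$ meets $\beta_{k-i}([0,\tau_{k-i}])$. But the latter set lies in $\Xi(\D_b)$, which $\beta_0$ avoids.

\smallskip
\emph{Step 2: a chart along the arcs.} Consider the compact set
$$E=\cD\cup I_0\cup\dots\cup I_T,\qquad I_k=\{\lambda^{-k}e^x:0\leq x\leq1\}.$$
Write $z=x+iy$, and extend $\beta_0$ and the $\sigma_k$ smoothly to slightly larger intervals. For small $x$, the maps $h(e^z)$ and $\beta_0(x)+iy\beta_0'(x)$ have the same values and differentials on the real axis. Joining them by a cutoff function of $x$, we get a smooth map $B_0$ on a neighborhood of $[0,1]\subset\C$. It equals $h(e^z)$ near $0$, equals $\beta_0$ on $[0,1]$, and has non-zero complex-linear differential on $[0,1]$. For $1\leq k\leq T$ let $B_k$ be the lift of $B_{k-1}$ under $f$, defined near $[0,\tau_k]$, that extends $\beta_k$. Near $0$ it equals $h(\lambda^{-k}e^z)$. Define $H=h$ near $\cD$ and
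$$H(\lambda^{-k}e^{z})=B_k\big(\sigma_k(x)+iy\sigma_k'(x)\big)\quad\text{near }I_k.$$
These definitions agree near the points $\lambda^{-k}$. The map $H$ is injective on $E$, and its differential is complex-linear and non-zero on $E$. By Step~1, the choice of $a_0$, and compactness, there is a neighborhood $\mathcal N$ of $E$ on which the following hold.
\begin{enumerate}
\item[(a)] $H$ is a smooth embedding, and its Beltrami coefficient vanishes on $E$.
\item[(b)] If $\zeta,\lambda\zeta\in\mathcal N$ and $H(\zeta)\in U$, then $f(H(\zeta))=H(\lambda\zeta)$.
\item[(c)] If $H(\zeta)\in\partial U$, then $\abs{\Xi^{-1}\circ H}$ has positive radial derivative at $\zeta$.
\end{enumerate}

\smallskip
\emph{Step 3: opening the arcs.} Fix $\kappa\in(0,1/2)$ and put
$$O_k=\{\lambda^{-k}e^z:\abs z\leq\kappa,\ \Re z\leq0\}.$$
We take $\kappa$ so small that the arcs $O_k\cap\partial\D$, $0\leq k\leq T+1$, are disjoint and $h(O_0\cup O_{T+1})\cap\overline U=\emptyset$. Let $\chi:\C\to[0,1]$ be smooth, equal to $1$ on $\D_{\kappa/2}$ and to $0$ outside $\D_\kappa$. For small $\eta>0$ put $\omega=e^{-1/\eta}$ and
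$$P_\eta(z)=z-\eta\,\chi(z)\Log(\omega-z),\qquad\Re z\leq0.$$
Then $P_\eta(0)=1$. Up to a uniform error $O(\eta)$, the differential of $P_\eta$ is multiplication by $1+\eta\chi(z)/(\omega-z)$, and this number has real part at least $1$. Hence $P_\eta$ is an embedding of the half-plane with dilatation $1+O(\eta)$, and $\Im P_\eta(iy)$ is strictly increasing in $y$. So the image of the open half-plane has the form $\{x<\ell_\eta(y)\}$, where $\ell_\eta(y)=0$ for $\abs y\geq\kappa$. If $\abs z\geq\eta$, then $\abs{P_\eta(z)-z}\leq\eta(\log(1/\eta)+\pi/2)$. If $\abs z<\eta$, then $\abs{\Im P_\eta(z)}\leq3\eta$ and $-\eta\leq\Re P_\eta(z)\leq1$.

Define $\Psi_\eta:\cD\to\C$ by $\Psi_\eta(\lambda^{-k}e^z)=\lambda^{-k}e^{P_\eta(z)}$ on $O_k$ for $0\leq k\leq T$, and as the identity elsewhere. It is an embedding, and $\Psi_\eta(\D)$ is star-shaped with respect to $0$. As $\eta\to0$, its dilatation tends to $1$, and $\Psi_\eta\to\id$ locally uniformly in $\D$. Moreover, $\Psi_\eta(\cD)$ and $\Psi_\eta(O_0)$ lie in arbitrarily small neighborhoods of $E$ and of $O_0\cup I_0$, respectively. By construction,
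\begin{equation}
\label{eqn:equivariance}
\Psi_\eta(\lambda\zeta)=\lambda\Psi_\eta(\zeta)\qquad\text{for }\zeta\in\cD\setminus(O_0\cup O_{T+1}).
\end{equation}

\smallskip
\emph{Step 4: straightening.} For small $\eta$ put $\Theta_\eta=H\circ\Psi_\eta$. By (a), this is an embedding whose dilatation tends to $1$ as $\eta\to0$. It maps $O_0\cup O_{T+1}$ outside $\overline U$. So (b) and \eqref{eqn:equivariance} give $f\circ\Theta_\eta=\Theta_\eta\circ R$ on $\Theta_\eta^{-1}(U)$. Lemma~\ref{lmm:pullback}, with $F=f$ and $S=\emptyset$, provides normalized maps $\varphi_\eta\to\id$. Put
$$h_*=\varphi_\eta\circ\Theta_\eta\ \text{ on }\D,\qquad V=\varphi_\eta\big(U\cup\Theta_\eta(\D)\big).$$
Let $f_*=\varphi_\eta\circ f\circ\varphi_\eta^{-1}$ on $\varphi_\eta(U)$ and $f_*=h_*\circ R\circ h_*^{-1}$ on $h_*(\D)$. The two formulas agree on the overlap and define a regular holomorphic map on $V$.

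By (c), the $H$-image of a radial segment of $\Psi_\eta(\D)$ cannot return to $U$ after leaving it. Hence $\Psi_\eta(\D)\cap H^{-1}(U)$ is star-shaped, and $U\cap\Theta_\eta(\D)$ is connected. By van Kampen's theorem, $V$ is simply connected. Finally, as $\eta\to0$ we have $f_*\to f$ on $U$ and $h_*\to h$ on $\D$ locally uniformly, while $\Theta_\eta(1)=\beta_0(1)$ lies outside $\cD_M$. So every small enough $\eta$ gives the required maps.
\end{proof}

\begin{prp}[Extension]
\label{prp:extension}
Let $(f,W,h)$ be an admissible triple of radius $r$. Let $L\subset W$ be compact, $0<s<r$ and $\varepsilon,M>0$. Then there is an admissible triple $(\tilde f,\tilde W,\tilde h)$ of radius greater than $s$ such that $L\cup\cD_M\subset\tilde W$,
$$|\tilde f-f|<\varepsilon\ \text{ on }L,\qquad|\tilde h-h|<\varepsilon\ \text{ on }\cD_s.$$
\end{prp}

\begin{proof}
We may assume that $W\subset\D_M$ and $\varepsilon<1$. Apply Lemma~\ref{lmm:protrusion} with $M+1$ and $\varepsilon/2$, and put $U=\D_{M+1}$. Then $h_*(\cD_s)\subset U$, and there is $\rho\in(s,r_*)$ with $h_*(\partial\D_\rho)\not\subset\overline U$.

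Since $f_*$ is regular and $V$ is simply connected, $zf_*'(z)/f_*(z)=e^{k(z)}$ for a holomorphic function $k$ on $V$ with $k(0)=0$. By Runge's theorem, $k$ is a locally uniform limit of polynomials $k_j$ with $k_j(0)=0$. The entire functions
$$f_j(z)=\lambda z\exp\int_0^z\frac{e^{k_j(w)}-1}{w}\,dw$$
satisfy $zf_j'/f_j=e^{k_j}$. So they are regular, and they converge to $f_*$ locally uniformly on $V$.

Apply Lemma~\ref{lmm:gluing} to $h_*$, these $f_j$, and $g_j=R$. Then apply Lemma~\ref{lmm:pullback} to $F_j|_U$, with $\Theta=h_*|_{\D_\rho}$ and $S=U\cap h_*(\{\rho\leq\abs\zeta\leq\rho+\delta\})$. The resulting maps $\varphi_j$ tend to the identity. By Remark~\ref{rem:triple}, the triple $(\varphi_j\circ F_j\circ\varphi_j^{-1},\varphi_j(U),\varphi_j\circ h_*)$ is admissible, and its radius is greater than $s$. As $F_j\to f_*$ locally uniformly on $U\cap V\supset L$, this triple has the required properties for large $j$.
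\end{proof}

Alternating the two operations gives the general result.

\begin{thm}[Approximation by smooth Siegel disks]
\label{thm:approximation}
Let $\alpha$ be a non-Brjuno number. Let $h_0$ be univalent on $\D_r$, where $r>1$ and $h_0(0)=0$, and put $f_0=h_0\circ R\circ h_0^{-1}$. Let $L\subset h_0(\D_r)$ be compact, $m\geq1$ and $\varepsilon>0$. Then there are a transcendental entire function $f$ and a $C^\infty$ embedding $h:\cD\to\C$, holomorphic in $\D$ with $h(0)=0$, such that
\begin{enumerate}
\item $f\circ h=h\circ R$, and $h(\D)$ is the whole Siegel disk of $f$ at $0$;
\item $\abs{f-f_0}<\varepsilon$ on $L$, and $\|h-h_0\|_{C^m(\cD)}<\varepsilon$;
\item $f$ has no critical points and no zeros other than $0$.
\end{enumerate}
\end{thm}

\begin{proof}
After decreasing $r$ slightly, we may assume that $W_0=h_0(\D_r)$ is bounded. Then $(f_0,W_0,h_0)$ is an admissible triple of radius $r_0=r$. We may also assume that $\varepsilon$ is so small that every smooth map $\varepsilon$-close to $h_0$ in $C^1(\cD)$ is an embedding.

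Suppose that $(f_{n-1},W_{n-1},h_{n-1})$ is admissible of radius $r_{n-1}>1$ and that $L\cup\cD_{n-1}\subset W_{n-1}$, where $\cD_0=\{0\}$. Let $\varepsilon_n>0$. Apply Proposition~\ref{prp:extension} with $M=n$ and some $s>1$. To the result apply Proposition~\ref{prp:shrinking} with the compact set $L\cup\cD_n$, with $N_0=n$, and with suitable $1<s<t<1+1/n$. In both steps the linearizing map changes arbitrarily little on a fixed disk larger than $\cD$. By Cauchy's estimates, we thus obtain an admissible triple $(f_n,W_n,h_n)$ of radius $r_n>1$ and an index $N_n\geq n$ such that $L\cup\cD_n\subset W_n$,
$$\abs{f_n-f_{n-1}}<\varepsilon_n\ \text{ on }L\cup\cD_{n-1},\qquad\|h_n-h_{n-1}\|_{C^{m+n}(\cD)}<\varepsilon_n,$$
and
$$c_n:=\abs{[\zeta^{N_n}]h_n}-(1+1/n)^{-N_n}>0.$$
At each stage we take $\varepsilon_n<2^{-n}\min\{\varepsilon,c_1,\dots,c_{n-1}\}$.

The maps $f_n$ converge locally uniformly to an entire function $f$. The maps $h_n$ converge in $C^\infty(\cD)$ to an embedding $h$. Assertion (2) and the equation $f\circ h=h\circ R$ follow, and in particular $f'(0)=\lambda$. Hurwitz's theorem, applied to $f_n'$ and to $f_n(z)/z$, gives (3).

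Since $\sum_{k>n}\varepsilon_k<c_n$, we have $\abs{[\zeta^{N_n}]h}\geq(1+1/n)^{-N_n}$ for every $n$. So the Taylor series of $h$ has radius of convergence exactly $1$. In particular $h$ is not linear, and therefore $f\neq R$. A polynomial without critical points is affine, so $f$ is transcendental.

Let $\Delta\supset h(\D)$ be the Siegel disk of $f$. A Riemann map of $\Delta$ fixing $0$ also linearizes $f$, so it differs from $h$ by a linear change of variable. Hence $h$ extends to a conformal isomorphism $\D_t\to\Delta$ for some $t\geq1$. The radius of convergence forces $t=1$.
\end{proof}

\begin{remark}
\label{rem:sharp}
The conclusion of Theorem~\ref{thm:approximation} fails for every Brjuno number. Take $h_0=\id$, $L=\cD_{r/2}$ and $\varepsilon=1$, with $r$ large. By (2) and Cauchy's estimate, $f$ would be univalent on $\D_{r/4}$. By Theorem~\ref{thm:brjuno} its Siegel disk would contain $\D_{c(\alpha)r/4}$, whereas (1) and (2) place it in $\D_2$.
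\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\alpha$ is not a Brjuno number, apply Theorem~\ref{thm:approximation} with $h_0=\id$.

If $\alpha$ is a Brjuno number, let $f(z)=\lambda z+z^2+(e^z-1-z)/10$. By Theorem~\ref{thm:brjuno}, it has a Siegel disk at $0$. On $\partial\D_3$ we have $\abs f>6-e^3/10>3$. If the Siegel disk were not contained in $\D_3$, then one of its closed invariant subdisks would lie in $\cD_3$ and touch $\partial\D_3$. The point of contact would be mapped outside $\cD_3$, which is impossible.
\end{proof}

It remains to pass from Siegel disks to Herman rings. We use Shishikura's surgery \cite{Sh}. Because $f$ has only one zero, the new map has neither zeros nor poles.

\begin{proof}[Proof of Theorem~\ref{thm:herman}]
Let $f$ be given by Theorem~\ref{thm:approximation} if $\alpha$ is not a Brjuno number, and let $f(z)=\lambda ze^z$ otherwise. In both cases $f$ is transcendental, vanishes only at $0$, and has a Siegel disk $\Delta$ at $0$. Let $h:\D_4\to\Delta$ be a conformal isomorphism fixing $0$. Choose a \qc\ homeomorphism $\Psi$ of $\C$ that equals $h^{-1}$ on $h(\cD_2)$ and maps $\C\setminus h(\cD_3)$ conformally onto $\C\setminus\cD_3$. Put $\tau(z)=1/\bar z$ and
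$$G=\Psi\circ f\circ\Psi^{-1}\ \text{ on }\{\abs z\geq1\},\qquad G=\tau\circ\Psi\circ f\circ\Psi^{-1}\circ\tau\ \text{ on }\{0<\abs z\leq1\}.$$
Both formulas give $R$ near the unit circle. So $G:\C^*\to\C^*$ is quasiregular.

Let $A_+=\Psi(\Delta)\setminus\D$ and $A=A_+\cup\tau(A_+)$. The map $h^{-1}\circ\Psi^{-1}$ on $A_+$ extends by symmetry to a \qc\ conjugacy between $G|_A$ and $R$ on $\{1/4<\abs\zeta<4\}$. This gives a $G$-invariant conformal structure of bounded dilatation on $A$. Pull it back to the points whose orbits enter $A$, and use the standard structure elsewhere. If neither $z$ nor $G(z)$ lies in $A$, then $G$ is holomorphic near $z$. So the structure is $G$-invariant and has bounded dilatation. Let $\varphi$ be the normalized map that straightens it.

Then $g=\varphi\circ G\circ\varphi^{-1}$ is a holomorphic self-map of $\C^*$, and it is conformally conjugate to $R$ on the annulus $\varphi(A)$. Since $f$ has no limit at $\infty$, the map $g$ has essential singularities at $0$ and $\infty$.

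We claim that $\varphi(A)$ is a whole Fatou component. Otherwise, by symmetry, the iterates of $G$ would be spherically equicontinuous at some point of $\Psi(\partial\Delta)$. The orbit of this point stays in $\{\abs z>3\}$, so the orbits of all nearby points would stay in $\{\abs z>2\}$. Then the iterates of $f$ would omit $h(\D)$ on a neighborhood of a point of $\partial\Delta$. By Montel's theorem this point would lie in the Fatou set of $f$, a contradiction. Thus $\varphi(A)$ is a Herman ring with rotation number $\alpha$.

If $\alpha$ is not a Brjuno number, then $f$ is a local homeomorphism, and hence so is $g$. In this case $\partial\Delta$ is a smooth Jordan curve, so both boundary components of $\varphi(A)$ are quasicircles in $\C^*$.
\end{proof}

\end{document}
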